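# The optimal distortion of local coordinates made of Laplace eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Maggioni and Schul proved that $d$ rescaled Laplace eigenfunctions give a bi-Lipschitz chart near any interior point of a $d$-manifold with Hölder metric. We identify the optimal distortion, for $d$ or any larger number of eigenfunctions, as a constant of finite frames that does not depend on the metric. For two eigenfunctions in dimension two it is $\sqrt3$. Distortion arbitrarily close to $1$ is attained with $d(d+1)/2$ eigenfunctions, and in general not with fewer. These bounds hold for Dini continuous metrics, and the Dini condition is sharp. We also answer in the negative the question of Jones, Maggioni and Schul whether the rescaling constants can be chosen comparable.

## 1. Results

### 1.1. Setting and previous work

Let $d\ge2$ and write $B_r=B(0,r)\subset\mathbb R^d$. Let $(M,g)$ be a $d$-manifold with a continuous Riemannian metric. Suppose that a chart identifies a neighbourhood of a point $z$ with $B_\rho$, with $z=0$, and that
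$$g(0)=I,\qquad \|g(x)-g(y)\|\le\omega(|x-y|/\rho)\quad(x,y\in B_\rho).\tag{1}$$
Here $\omega$ is nondecreasing and $\omega(0+)=0$. We call $\omega$ *Dini* if $\int_0^1\omega(s)\,ds/s<\infty$.

Let $(\varphi_j)$ be a real orthonormal basis of $L^2(M)$ whose members are $H^1_{\rm loc}$ weak solutions of $-\Delta_g\varphi_j=\lambda_j\varphi_j$ in $B_\rho$. This covers Dirichlet, Neumann and other boundary conditions. The *distortion* of a map $\Phi$ is $\operatorname{Lip}(\Phi)\operatorname{Lip}(\Phi^{-1})$. Put
$$\gamma_r(\varphi)=\Big(\frac1{|B_r|}\int_{B_r}\varphi^2\,dx\Big)^{-1/2}.$$

The main theorem of Jones, Maggioni and Schul [JMS] assumes that $g\in C^\alpha$, that $|M|=1$, and that $\#\{j:0<\lambda_j\le T\}\le C_{\rm count}T^{d/2}$. It gives a radius $r\asymp\rho$ and $d$ eigenfunctions such that, with $\gamma_l=\gamma_r(\varphi_{j_l})$:

- (a) the map $\rho\,(\gamma_1\varphi_{j_1},\dots,\gamma_d\varphi_{j_d})$ is $\kappa$-bi-Lipschitz on $B_r$;
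- (b) $\kappa^{-1}\rho^{-2}\le\lambda_{j_l}\le\kappa\rho^{-2}$;
- (c) $\gamma_l\le\kappa\, C_{\rm count}^{1/2}$.

The constant $\kappa$ is unspecified and depends on $d$, $\alpha$, the ellipticity and the Hölder norm of $g$. In [JMS, §2.2] the authors ask whether one can also arrange $\gamma_1\asymp\dots\asymp\gamma_d$, so that the unweighted map has low distortion.

Bates [Ba] deduced global embeddings from this theorem. Lin and Wu [LW] proved an analogue for the connection Laplacian, and Kohli, Cloninger and Mishne [KCM] based an algorithm on it. Portegies [Po], building on [BBG], embedded closed manifolds with local dilatation within $\varepsilon$ of $1$. His number of eigenfunctions depends on $\varepsilon$, the dimension, a Ricci lower bound, the injectivity radius and the volume. To my knowledge, [JMS] has remained the best result for a number of eigenfunctions depending only on $d$, and their question has remained open.

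### 1.2. The frame constant

A finite family $(v_j)$ in $\mathbb R^d$ is a *Parseval frame* if $\sum v_jv_j^T=I$. For $m\ge d$, let $D_{d,m}$ be the infimum of the numbers $D\ge1$ with the following property. For every Parseval frame there are $b_j\ge0$, at most $m$ of them nonzero, such that
$$I\le\sum b_jv_jv_j^T\le D^2I.\tag{2}$$

**Proposition 1.**

1. $\sqrt{d+1}\le D_{d,d}\le\min\{\sqrt{1+d^2(d-1)/2},\ 6d\}$. In particular $D_{2,2}=\sqrt3$.
2. $D_{d,m}\le(\sqrt m+\sqrt d)/(\sqrt m-\sqrt d)$ for $m>d$.
3. $D_{d,m}=1$ if and only if $m\ge d(d+1)/2$.

### 1.3. The new theorems

**Theorem A.** Let $d\le m\le d(d+1)/2$ and $0<\varepsilon<1$. There are $K>1$ and $c\in(0,1)$, depending only on $d,\varepsilon,\omega$, with the following property. Let $k\ge K/\rho$ and $r=c/k$. Then there are distinct indices $j_1,\dots,j_{m'}$, with $d\le m'\le m$, and weights $a_l>0$ such that $\Phi=(a_l\varphi_{j_l})_{l\le m'}$ satisfies the following.

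**(a)** If $\omega$ is Dini, then
$$d_g(x,y)\le|\Phi(x)-\Phi(y)|\le(D_{d,m}+\varepsilon)\,d_g(x,y)\qquad(x,y\in B_r),\tag{3}$$
and $\Phi$ followed by a suitable invertible linear map has distortion at most $1+\varepsilon$. For arbitrary $\omega$, (3) holds for $x\neq y$ after dividing the left side and multiplying the right side by
$$\exp\Big(C_d\int_{|x-y|/\rho}^{4r/\rho}\omega(s)\,\frac{ds}s\Big).$$
In particular $\Phi$ is always a bi-Hölder embedding of $B_r$.

**(b)** $k^2\le\lambda_{j_l}\le(1+\varepsilon)k^2$.

**(c)** Let $N\le\infty$ be the number of $j$ with $k^2\le\lambda_j\le(1+\varepsilon)k^2$, and let $\gamma_l=\gamma_r(\varphi_{j_l})$. Then $\gamma_l\le K(N/k^d)^{1/2}$ and $ka_l\le K\gamma_l$. If $m=d$, then also $\gamma_l\le Kka_l$.

Taking $m=d$, $k=K/\rho$ and $\omega(s)=Cs^\alpha$ recovers the theorem of [JMS]. Theorem A adds an explicit distortion bound independent of the metric, rougher metrics, and a narrow eigenvalue window.

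The bound in (3) is optimal, already for Euclidean domains. Call $(\Omega,z)$ a *test domain* if $\Omega\subset\mathbb R^d$ is smooth, bounded, connected and of volume one, is simply connected when $d=2$, and contains $z$. Put $\rho=\operatorname{dist}(z,\partial\Omega)$, and centre balls at $z$. A radius $r$ and a family of $L^2$-normalized Dirichlet eigenfunctions $\varphi_l$, with eigenvalues $\lambda_l$, are *$\kappa$-admissible* if
$$\rho/\kappa\le r\le\rho,\qquad\lambda_l\le\kappa\rho^{-2},\qquad\gamma_l:=\gamma_r(\varphi_l)\le\kappa .$$
For Dirichlet domains $C_{\rm count}$ depends only on $d$ (see [JMS]). So both [JMS] and Theorem A, with $k=K/\rho$, produce admissible families with $\kappa$ independent of the domain.

**Theorem B.** For all $m\ge d$, $D<D_{d,m}$ and $\kappa\ge1$, there is a test domain on which every map $(a_l\varphi_l)$, formed from a $\kappa$-admissible family of at most $m$ eigenfunctions and arbitrary real weights, has distortion greater than $D$ on $B(z,r)$.

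The next theorem answers the question of [JMS].

**Theorem C.** For every $\kappa\ge1$ there are $c>0$ and a sequence of test domains with $\rho\to0$ on which the following holds. If $(\varphi_1,\dots,\varphi_d)$ is $\kappa$-admissible and $(a_l\varphi_l)$ has distortion at most $\kappa$ on $B(z,r)$, then
$$\frac{\max\gamma_l}{\min\gamma_l}\ge c\rho^{-d/2}\qquad\text{and}\qquad\frac{\max|a_l|}{\min|a_l|}\ge c\rho^{-d/2}.$$

The exponent is sharp, since $|B_r|^{1/2}\le\gamma_l\le\kappa$ for every admissible family.

**Theorem D.** Let $\omega$ be concave and not Dini. There is a metric on $\overline{B_1}$ satisfying (1) with $\rho=1$ such that no map formed from finitely many Dirichlet eigenfunctions is bi-Lipschitz near $0$.

Two things are left open. For $d\ge3$ I do not evaluate $D_{d,d}$ in closed form. Also, $K$ comes from a compactness argument and is not explicit.

The idea of the proofs is that the gradients at $z$ of the eigenfunctions in a spectral window form an almost tight frame (§3). Conversely, every frame can be imposed on those gradients by attaching resonating chambers to a ball (§§4–5).

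## 2. Proof of Proposition 1

Part 2 is the theorem of Batson, Spielman and Srivastava [BSS, Theorem 3.1]: for $m>d$, every Parseval frame admits (2) with $D=(\sqrt m+\sqrt d)/(\sqrt m-\sqrt d)$.

*Part 3.* Symmetric matrices form a space of dimension $d(d+1)/2$. By Carathéodory's theorem for cones, every Parseval frame has a subfamily of at most that size which can be rescaled to a Parseval frame. This proves one implication.

For the other, identify $\mathbb R^d$ with $\{\sum x_i=0\}\subset\mathbb R^{d+1}$, and let $q_a$ run over the unit vectors $(e_i-e_j)/\sqrt2$, $i<j$. Then
$$\text{the }q_aq_a^T\text{ form a basis of the symmetric matrices, and }\sum_a q_aq_a^T=\tfrac{d+1}2I.\tag{4}$$
The linear combinations that omit at least one $q_aq_a^T$ form a closed set not containing $I$. Hence $D_{d,m}>1$ for $m<d(d+1)/2$.

*Part 1.* We use the maximal volume argument of [GTZ]. From a Parseval frame of $n$ vectors choose $d$, say $v_1,\dots,v_d$, with largest absolute determinant. By Cramer's rule, every other $v_j$ is a combination of these with coefficients in $[-1,1]$. Therefore
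$$\sum_{l\le d}(x\cdot v_l)^2\le|x|^2\le\big(1+d(n-d)\big)\sum_{l\le d}(x\cdot v_l)^2 .$$
Reducing first to $n\le d(d+1)/2$ gives the first upper bound.

Alternatively, use Part 2 to get $I\le S=\sum b_jv_jv_j^T\le9I$ with at most $4d$ terms. Applying the inequality above to the Parseval frame $\sqrt{b_j}\,S^{-1/2}v_j$ gives $D_{d,d}\le3\sqrt{1+3d^2}\le6d$.

For the lower bound, take the Parseval frame $v_0,\dots,v_d$ of vertices of a regular simplex, so that $|v_j|^2=d/(d+1)$. Suppose that (2) holds with $b_0=0$. Averaging over the symmetries fixing $v_0$, we may assume $b_1=\dots=b_d=b$. The matrix in (2) is then $b(I-v_0v_0^T)$, with eigenvalues $b$ and $b/(d+1)$. So $D^2\ge d+1$. ∎

## 3. Proof of Theorem A

In this section $C$ depends only on $d$. We use Caccioppoli's inequality and the De Giorgi–Nash–Moser local boundedness and Hölder estimates [GT, Theorems 8.17 and 8.24].

Multiply all lengths by $k$ and renormalize the eigenfunctions. We may then assume that $k=1$ and that (1) holds with $\rho$ replaced by $R=k\rho\ge K$. As $R\to\infty$, we have $g\to I$ on every fixed ball, at a rate depending only on $\omega$.

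### 3.1. The frame of averaged gradients

Fix a radial $\psi\in C_c^\infty(B_{1/2})$ with $\psi\ge0$ and $\int\psi=1$. Put $\hat\psi(s)=\int\psi(x)\cos(sx_1)\,dx$, so that $\hat\psi\ge1/2$ on $[0,\sqrt2]$. For $j\in W=\{j:1\le\lambda_j\le1+\varepsilon\}$ define
$$v_j=\hat\psi\big(\sqrt{\lambda_j}\big)^{-1}\int\psi\,\nabla\varphi_j\,dx,\qquad s_j=\|\varphi_j\|_{L^2(B_2)} .$$
Let $\alpha_0=(2\pi)^{-d}\int_{1\le|\xi|^2\le1+\varepsilon}\xi_1^2\,d\xi>0$.

**Lemma 2.** Let $\delta>0$. If $R$ is large in terms of $d,\varepsilon,\omega,\delta$, then:

1. $\sum_Ws_j^2\le C$;
2. $\|\sum_Wv_jv_j^T-\alpha_0I\|\le\delta$;
3. $|\varphi_j(x)-\varphi_j(0)-v_j\cdot x|\le(C|x|^2+\delta)s_j$ for $j\in W$ and $|x|\le1$.

*Proof.* Write $w=\sqrt{\det g}$.

(1) A finite sum $U(x,t)=\sum_{j\in W}c_j\varphi_j(x)e^{t\sqrt{\lambda_j}}$ solves the uniformly elliptic equation
$$\operatorname{div}_x(wg^{-1}\nabla_xU)+\partial_t(w\,\partial_tU)=0\quad\text{in }B_3\times(-1,1).$$
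Local boundedness and orthonormality give $\sup_{B_2}|U(\cdot,0)|^2\le C\sum c_j^2$. By duality, $\sum_W\varphi_j(x)^2\le C$ on $B_2$. Now integrate.

(2) It suffices to prove convergence along an arbitrary sequence of manifolds and bases with $R\to\infty$. Fix a real $f\in C_c^\infty(\mathbb R^d)$. The numbers $c_j=\int f\varphi_j\,dx$ are the coefficients of $f/w$ in $L^2(M)$. Hence the measures $\nu=\sum_j c_j^2\delta_{\lambda_j}$, summed over all $j$, have bounded mass.

For nonreal $\zeta$, the functions $u=\sum_j c_j(\lambda_j-\zeta)^{-1}\varphi_j$ are bounded in $L^2(M)$. The series, and the series obtained by multiplying its terms by $\lambda_j$, converge in $L^2(M)$. Apply Caccioppoli's inequality to partial sums and their differences. On each fixed ball, for large $R$, it shows that $u$ is bounded in $H^1$ and solves $(-\Delta_g-\zeta)u=f/w$.

Every local weak limit of $u$ therefore lies in $L^2(\mathbb R^d)$ and solves $(-\Delta-\zeta)u=f$, which determines it. Thus
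$$\int\frac{d\nu(\lambda)}{\lambda-\zeta}=\int uf\,dx\longrightarrow(2\pi)^{-d}\int\frac{|\hat f(\xi)|^2}{|\xi|^2-\zeta}\,d\xi .$$
Convergence of Stieltjes transforms implies vague convergence of $\nu$, and the limit measure has no atoms. Take $f=-e\cdot\nabla\psi$ with $|e|=1$, and integrate $\mathbf 1_{[1,1+\varepsilon]}(\lambda)\hat\psi(\sqrt\lambda)^{-2}$ against $\nu$. This gives $\sum_W(e\cdot v_j)^2\to\alpha_0$, and polarization finishes the proof.

(3) Choose $C$ so that every solution of $-\Delta h=\lambda h$ in $B_2$, with $\lambda\in[1,2]$ and $\|h\|_{L^2(B_2)}\le1$, satisfies $|h(x)-h(0)-\nabla h(0)\cdot x|\le C|x|^2$ on $B_1$.

Suppose that (3) fails along a sequence with $R\to\infty$. A subsequence of the offending functions $\varphi_j/s_j$ converges uniformly on $\overline{B_1}$, and weakly in $H^1_{\rm loc}(B_2)$, to such an $h$. The mean value property for the Helmholtz equation gives $\int\psi\nabla h=\hat\psi(\sqrt\lambda)\nabla h(0)$. So $v_j/s_j\to\nabla h(0)$, a contradiction. ∎

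### 3.2. From one scale to all smaller scales

The next lemma is a Campanato iteration in which the target is renormalized by a matrix at each step. This device comes from the transformation theorem of Cheeger and Naber [CN].

**Lemma 3.** There is $\eta_0=\eta_0(d)>0$ with the following property. Let $0<\eta\le\eta_0$, and let $\iota:\mathbb R^d\to\mathbb R^{m'}$ be a linear isometry, where $m'\le d(d+1)/2$. Let $A$ be a symmetric matrix field on $B_2$ with $\|A-I\|\le\eta$. Assume $\|A(x)-A(y)\|\le\sigma(|x-y|)$, where $\sigma$ is nondecreasing and $\sigma(1)\le\eta$. Suppose that $u\in H^1(B_2;\mathbb R^{m'})$ satisfies
$$-\operatorname{div}(A\nabla u)=f,\qquad|f|\le\eta,\qquad|u-\iota|\le\eta .$$
Then, for distinct $x,y\in B_{1/4}$,
$$\Big|\log\frac{|u(x)-u(y)|}{|x-y|}\Big|\le C\eta+C\int_{|x-y|}^1\sigma(s)\frac{ds}s .$$

*Proof.* Fix $x$, and let $\theta\le1/4$ be chosen below. Put $A_i(\xi)=A(x+\theta^i\xi)$ and $e_i=\sigma(\theta^i)+2^{-i}\eta$. Starting with $u_0(\xi)=u(x+\xi)-\iota x$, we construct maps $u_i$ on $B_1$ such that
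$$-\operatorname{div}(A_i\nabla u_i)=f_i,\qquad|f_i|\le2^{-i}\eta,\qquad E_i:=\|u_i-\iota\|_{L^2(B_1)}\le C_1\eta\le1 .$$

Given $u_i$, the function $w=u_i-\iota$ solves
$$-\operatorname{div}(A_i\nabla w)=f_i+\operatorname{div}\big((A_i-A_i(0))\nabla\iota\big).$$
Hence
$$\|\nabla w\|_{L^2(B_{1/2})}+\sup_{B_{1/2}}|w|\le C(E_i+e_i).\tag{5}$$
Let $h$ solve $\operatorname{div}(A_i(0)\nabla h)=0$ in $B_{1/2}$ with the boundary values of $w$. Then
$$-\operatorname{div}\big(A_i(0)\nabla(w-h)\big)=f_i+\operatorname{div}\big((A_i-A_i(0))\nabla u_i\big),$$
so $\|w-h\|_{L^2(B_{1/2})}\le Ce_i$.

Let $b+P\xi$ be the first-order Taylor polynomial of $h$ at $0$. Interior estimates give $\|P\|\le C(E_i+e_i)$, and $|h-b-P\xi|\le C\theta^2(E_i+e_i)$ on $B_\theta$. Define
$$G_i=I+P\iota^T,\qquad u_{i+1}(\xi)=\theta^{-1}G_i^{-1}\big(u_i(\theta\xi)-b\big).$$
For small $\eta_0$ we have $\|G_i^{-1}\|\le2$, so $\|f_{i+1}\|_\infty\le\frac12\|f_i\|_\infty$. Since $G_i\iota=\iota+P$,
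$$u_{i+1}(\xi)-\iota\xi=\theta^{-1}G_i^{-1}\big(w(\theta\xi)-b-\theta P\xi\big).$$
It follows that $E_{i+1}\le C\theta(E_i+e_i)+C\theta^{-1-d/2}e_i$. Fix $\theta$ so that this gives $E_{i+1}\le\frac12E_i+Ce_i$. The induction closes on choosing $C_1$ large and then $\eta_0$ small.

Choose $n\ge0$ with $\theta^{n+1}/2\le|x-y|<\theta^n/2$, and put $\xi=\theta^{-n}(y-x)$. Then
$$u(y)-u(x)=\theta^nG_0\cdots G_{n-1}\big(u_n(\xi)-u_n(0)\big).$$
By (5) and $|\xi|\ge\theta/2$, we have $|u_n(\xi)-u_n(0)|=(1+O(\eta))|\xi|$. The logarithms of the norms of $G_0\cdots G_{n-1}$ and of its inverse are at most
$$C\sum_{i<n}(E_i+e_i)\le C\eta+C\sum_{i<n}\sigma(\theta^i)\le C\eta+C\int_{|x-y|}^1\sigma(s)\frac{ds}s.\qquad∎$$

### 3.3. Selection of the eigenfunctions

We choose small constants $\varepsilon',\tau,r_0,\delta$ in this order, depending on $d$ and $\varepsilon$. We then take $K$ large.

As in [JMS], we remove eigenfunctions with small gradient. Discard $j\in W$ if $|v_j|\le\tau s_j$ or $|v_j|^2\le\tau^2/N$. By Lemma 2(1), the discarded indices contribute at most $C\tau^2$ to $\sum|v_j|^2$. By Lemma 2(2), for small $\tau$ and $\delta$, some finite set of the remaining indices has $S=\sum v_jv_j^T$ with $\|S/\alpha_0-I\|\le\varepsilon'$.

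Apply the definition of $D_{d,m}$ to the Parseval frame $(S^{-1/2}v_j)$. We obtain $m'\le m$ indices and weights $a_l>0$ such that the $m'\times d$ matrix $P$ with rows $a_lv_{j_l}$ has all $d$ singular values in $[1,D_{d,m}+C\varepsilon']$. Statement (b) holds by construction. Moreover,
$$a_l|v_{j_l}|\le C,\qquad a_ls_{j_l}\le C/\tau .$$

*Proof of (a).* By the singular value decomposition, $P=G\iota$, where $\iota$ is a linear isometry and $G$ is a square matrix with singular values in the same interval as those of $P$. On $B_2$ put
$$u(x)=r_0^{-1}G^{-1}\big(\Phi(r_0x)-\Phi(0)\big),\qquad A(x)=\big(\sqrt{\det g}\;g^{-1}\big)(r_0x).$$
Lemma 2(3) and the bound $\sup_{B_1}|\varphi_j|\le Cs_j$ give
$$|u-\iota|\le C\tau^{-1}(r_0+\delta/r_0),\qquad|\operatorname{div}(A\nabla u)|\le Cr_0/\tau .$$
We may take $\sigma(s)=C\omega(r_0s/R)$. Choosing $r_0$, then $\delta$, then $K$, we can apply Lemma 3 with $\eta$ as small as we wish. With $c=r_0/4$, we get for distinct $x,y\in B_c$
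$$\Big|\log\frac{|G^{-1}(\Phi(x)-\Phi(y))|}{|x-y|}\Big|\le\varepsilon'+C\int_{|x-y|/R}^{4c/R}\omega(s)\frac{ds}s .$$

For large $K$ we also have $|\log(d_g(x,y)/|x-y|)|\le\varepsilon'$. Indeed, $g$ is uniformly close to $I$ on $B_1$, and paths leaving $B_1$ are longer than the segment $[x,y]$.

If $\omega$ is Dini, the integral term is at most $\varepsilon'$ for large $K$. In every case it is at most $\varepsilon'\log(4c/|x-y|)$ for large $K$, which gives the bi-Hölder assertion. Multiplying $\Phi$ by $e^{3\varepsilon'}$, with $\varepsilon'$ small, proves (a).

*Proof of (c).* Let $j$ be a selected index. Constants and linear functions are orthogonal on $B_c$. So Lemma 2(3) and $s_j<|v_j|/\tau$ give
$$\Big(\frac c{\sqrt{d+2}}-\frac{Cc^2+\delta}\tau\Big)|v_j|\le\gamma_c(\varphi_j)^{-1}\le\frac C\tau|v_j| .$$
For small $r_0$ and $\delta$, the bracket is at least $c/(2\sqrt{d+2})$. Thus $\gamma_l\asymp|v_{j_l}|^{-1}$, with constants depending on $d$ and $\varepsilon$.

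The first two claims now follow from $|v_{j_l}|^{-1}\le\sqrt N/\tau$ and $a_l|v_{j_l}|\le C$. If $m=d$, then $P$ is square, so its rows have length at least $1$. This gives the third claim. Undoing the scaling multiplies $\gamma_l$ by $k^{-d/2}$ and $a_l$ by $k^{-1-d/2}$, which yields (c) as stated. ∎

## 4. Opening small windows

In §§4–6 all eigenfunctions are Euclidean Dirichlet eigenfunctions, extended by zero. Producing a prescribed finite-dimensional quadratic form by weak coupling is an idea of Colin de Verdière [CdV]. Related splitting results for dumbbell domains appear in [AFT]. We prove the version we need.

Let $U\subset\mathbb R^d$ be bounded and open. Let $p_i$ be finitely many distinct points such that, near $p_i$, the complement of $U$ coincides with a sphere $\Sigma_i$ through $p_i$. An eigenfunction $f$ of $U$ is smooth up to $\Sigma_i$ from each side near $p_i$. Let $Jf$ be the sum of its two outward normal derivatives there. Given weights $c_i>0$, put
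$$Q(f,f')=\sum_ic_i\,Jf(p_i)\,Jf'(p_i).$$

**Lemma 4.** There are radii $\varepsilon_i(t)\to0$, as $t\downarrow0$, such that $U_t=U\cup\bigcup_iB(p_i,\varepsilon_i(t))$ has the following property. Let $\varphi_t$ be normalized eigenfunctions of $U_t$ with bounded eigenvalues $\lambda_t$, along a sequence $t\to0$. Then, along a subsequence, $\lambda_t\to\lambda$ and $\varphi_t\to u$ in $L^2$. Here $u$ lies in the $\lambda$-eigenspace $E$ of $U$, and $u$ is an eigenvector of $Q|_E$ with respect to the $L^2$ inner product.

*Proof.* We use the norm $\|\nabla w\|_2$ on all $H^1_0$ spaces.

*Step 1: the radii.* Fix small disjoint balls $O_i$ about the $p_i$. Put
$$\ell_i(w)=\int_{\Sigma_i\cap B(p_i,\varepsilon_i)}w,\qquad Y_i=H^1_0\big((O_i\cap U)\cup B(p_i,\varepsilon_i)\big).$$
The norm of $\ell_i$ on $Y_i$ is positive, and it tends to $0$ with $\varepsilon_i$ by the trace inequality. It is continuous in $\varepsilon_i$, because windows of nearby radii are related by a diffeomorphism of $O_i$ that preserves $\Sigma_i$ and is $C^1$-close to the identity. Choose $\varepsilon_i(t)$ so that this norm equals $\sqrt{c_it}$.

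Let $X_t=H^1_0(U_t)$. We shall use the following fact.

$(*)$ Every bounded sequence $w_t\in X_t$, $t\to0$, has a subsequence converging weakly in $H^1$ and strongly in $L^2$ to an element of $H^1_0(U)$.

Indeed, the limit times any smooth cutoff vanishing near the $p_i$ lies in $H^1_0(U)$, and points have zero capacity since $d\ge2$.

By $(*)$ we may assume that $\lambda_t\to\lambda$ and $\varphi_t\to u\in E$, with $\|u\|_2=1$.

*Step 2: the window functionals.* Let $V_i\in X_t$ be the Riesz representative of $\ell_i$. It is orthogonal to $H^1_0(U)$, so $(*)$ gives $\|V_i\|_2=o(\|\nabla V_i\|_2)$.

Take $\chi_i\in C_c^\infty(O_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ near $p_i$. Then
$$\|\nabla V_i\|_2^2=\ell_i(\chi_iV_i)\le\sqrt{c_it}\,(1+o(1))\|\nabla V_i\|_2 .$$
Also $\|\nabla V_i\|_2\ge\sqrt{c_it}$, because $Y_i\subset X_t$. Hence $\|\nabla V_i\|_2^2=c_it+o(t)$.

For $j\ne i$, testing the equation for $V_j$ with $\chi_i^2V_j$ gives $\|\nabla(\chi_iV_j)\|_2=\|V_j\nabla\chi_i\|_2=o(\sqrt t)$. So $\int\nabla V_i\cdot\nabla V_j=\ell_i(\chi_iV_j)=o(t)$.

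For $f\in E$ and $w\in X_t$, Green's formula gives
$$\int\nabla f\cdot\nabla w-\lambda\int fw=\ell_f(w):=\sum_i\int_{\Sigma_i\cap B(p_i,\varepsilon_i)}(Jf)\,w .$$
Replacing $Jf$ by $Jf(p_i)$ on each window causes an error of at most
$$o(1)\|f\|_2\sum_i\ell_i(|w|)\le o(\sqrt t)\|f\|_2\|\nabla w\|_2 .$$
So the representatives $V_f\in X_t$ of $\ell_f$ satisfy, uniformly for bounded $f,f'\in E$,
$$\int\nabla V_f\cdot\nabla V_{f'}=t\,Q(f,f')+o(t).\tag{6}$$

*Step 3: the limit is an eigenvector.* Let $u_t$ be the $L^2$ projection of $\varphi_t$ onto $E$, and put $y_t=\varphi_t-u_t$. For $f\in E$ and $w\in X_t$,
$$(\lambda_t-\lambda)\int u_tf=\ell_f(y_t),\tag{7}$$
$$\int\nabla(y_t+V_{u_t})\cdot\nabla w=\lambda_t\int y_tw+(\lambda_t-\lambda)\int u_tw.\tag{8}$$
Put $m_t=\|\nabla y_t\|_2+\sqrt t$. Taking $f=u_t$ in (7) gives $\lambda_t-\lambda=O(\sqrt t\,m_t)$.

By $(*)$, every subsequential limit of $y_t/m_t$ lies in $H^1_0(U)$. It is $L^2$-orthogonal to $E$. By (8) with $w\in H^1_0(U)$, it also belongs to $E$. So it vanishes, and $\|y_t\|_2=o(m_t)$.

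Now (8) gives $\|\nabla(y_t+V_{u_t})\|_2=o(m_t)$. With (6), this forces $m_t=O(\sqrt t)$. Substituting in (7) and using (6), we get
$$\frac{\lambda-\lambda_t}t\int u_tf=Q(u,f)+o(1)\qquad(f\in E).$$
Taking $f=u$ shows that $(\lambda-\lambda_t)/t\to Q(u,u)$. Hence $Q(u,f)=Q(u,u)\int uf$ for all $f\in E$. ∎

## 5. Realizing a prescribed frame

Write $B=B_1$. Let $\mu_1<\mu_2<\cdots$ be the eigenvalues of $B$ belonging to spherical harmonics of degree one. By Siegel's theorem on Bessel zeros, different degrees never give the same Dirichlet eigenvalue; see [HP, Proposition 2.2].

The $\mu_h$-eigenspace therefore consists of functions $u_{h,x}$, depending linearly on $x\in\mathbb R^d$, with
$$\|u_{h,x}\|_2=|x|,\qquad\nabla u_{h,x}(0)=\alpha_hx,\qquad\partial_\nu u_{h,x}(p)=\beta_h\,x\cdot p\quad(p\in\partial B).$$
Here $\alpha_h\ne0$ and $\beta_h>0$. All other eigenfunctions of $B$ have zero gradient at $0$.

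**Proposition 5.** Let $v_1,\dots,v_n$ be a Parseval frame, let $\Lambda\ge\mu_1$, and let $\delta>0$. There is a smooth bounded connected domain $\Omega\ni0$, simply connected if $d=2$, with
$$\tfrac12\le\operatorname{dist}(0,\partial\Omega)\le1,\qquad C^{-1}n\le|\Omega|\le Cn,\qquad C=C(d,\Lambda),$$
such that every normalized eigenfunction $\varphi$ with eigenvalue at most $\Lambda$ satisfies one of the following:

- (I) $|\nabla\varphi(0)|<\delta$;
- (II) $|\nabla\varphi(0)-\alpha_hx|+\|\varphi-u_{h,x}\|_{L^2(B)}<\delta$ for some $h$ with $\mu_h\le\Lambda$ and some $x\in\{\pm v_j/\sqrt2:j\le n\}$.

*Proof.* Let $\mu_1,\dots,\mu_H$ be the $\mu_h$ that are at most $\Lambda$. Fix a small $\eta>0$.

*Step 1: a model matrix.* Index the coordinates of $\mathbb R^{2n}$ by $(j,\pm)$. Embed $\mathbb R^d$ isometrically in $\mathbb R^{2n}$ by $x\mapsto(x\cdot v_j/\sqrt2)_{j,\pm}$; this is a Naimark dilation. Let $T$ be the diagonal matrix with entry $\pm j$ at $(j,\pm)$.

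The eigenvalues $\pm1,\dots,\pm n$ of $T$ are simple. Its unit eigenvectors project to the vectors $\pm v_j/\sqrt2$ in $\mathbb R^d$. Its quadratic form vanishes on $\mathbb R^d$. So, in suitable orthonormal coordinates $y_1,\dots,y_{2n-d}$ on the orthogonal complement, the form is
$$T[x,y]=2\sum_iy_i\,(w_i\cdot x)+\sum_i\sigma_iy_i^2 .$$

For each $h\le H$, replace the vectors $w_i$ by nearby nonzero vectors $w_{h,i}$, obtaining a form $T_h$ with $\|T_h-T\|\le\eta$. Arrange that the points $p_{h,i}=w_{h,i}/|w_{h,i}|$ are distinct from one another and from the points $q_a$ of (4).

*Step 2: the chambers.* Take $L$ large and then $\vartheta>0$ small. For $p=p_{h,i}$ and $\vartheta\le a\le1$, let
$$R(p,a)=\big(\{x:\operatorname{dist}(x,[p,Lp])<\vartheta\}\cup B(Lp,a)\big)\setminus\overline B .$$
These sets have disjoint closures for different $p$.

The first eigenvalue of this monotone family of Lipschitz domains is continuous in $a$. At $a=\vartheta$ it is at least $\pi^2/(4\vartheta^2)>\Lambda$. At $a=1$ it is at most the first eigenvalue of $B$, which is below $\mu_1$. Choose $a>\vartheta$ so that it equals $\mu_h$. Call the resulting chamber $R_{h,i}$, and put $p'_{h,i}=(L+a)p_{h,i}$.

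By Hopf's lemma, we may choose the sign of the normalized ground state of $R_{h,i}$ so that its outward normal derivatives $b_{h,i}$ at $p_{h,i}$ and $b'_{h,i}$ at $p'_{h,i}$ are positive.

Add the caps $B(q_a,\vartheta')\setminus\overline B$ and $B(p'_{h,i},\vartheta')\setminus\overline{R_{h,i}}$. Take $\vartheta'$ so small that each cap touches only the piece to which it is attached and has first eigenvalue above $\Lambda$.

Let $U$ be the disjoint union of $B$, the chambers and the caps. Opening small windows at all the points $p_{h,i}$, $p'_{h,i}$ and $q_a$ joins these pieces in the pattern of a tree. The result is connected, and simply connected if $d=2$.

There are $H(2n-d)$ chambers. We can arrange that each, with its cap, has volume at most $2|B|$. By the Faber–Krahn inequality each has volume at least $c(d,\Lambda)>0$. So $|U|\asymp n$, with constants depending only on $d$ and $\Lambda$. The set $U$ is now fixed.

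*Step 3: the weights.* Let $\tau_1,\dots,\tau_H,s>0$ be parameters. Define weights $c_{h,i}$, $c'_{h,i}$, $c''_a$ at $p_{h,i}$, $p'_{h,i}$, $q_a$ by
$$c_{h,i}=\frac{\tau_h|w_{h,i}|}{\beta_hb_{h,i}},\qquad c'_{h,i}=\frac{s\beta_h^2+\tau_h\sigma_i-c_{h,i}b_{h,i}^2}{(b'_{h,i})^2},$$
$$\sum_ac''_aq_aq_a^T=sI-\sum_{h,i}c_{h,i}\,p_{h,i}p_{h,i}^T .$$
For fixed $\tau_1,\dots,\tau_H$, all these weights are positive when $s$ is large. For the $c''_a$ this follows from (4).

The $\mu_h$-eigenspace of $U$ is $\mathbb R^d\oplus\mathbb R^{2n-d}\oplus Z_h$. The first summand consists of the $u_{h,x}$. The second is spanned by the ground states of the $R_{h,i}$. The third, which may be zero, consists of excited states of the chambers $R_{h',i}$ with $h'<h$.

For $f=(x,y,\zeta)$ in this eigenspace,
$$Jf(q_a)=\beta_hx\cdot q_a,\qquad Jf(p_{h,i})=\beta_hx\cdot p_{h,i}+b_{h,i}y_i,\qquad Jf(p'_{h,i})=b'_{h,i}y_i .$$
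For $h'\ne h$,
$$Jf(p_{h',i})=\beta_hx\cdot p_{h',i}+J\zeta(p_{h',i}),\qquad Jf(p'_{h',i})=J\zeta(p'_{h',i}),$$
and the terms containing $\zeta$ vanish if $h'>h$. Expanding the squares gives
$$Q(f,f)=s\beta_h^2(|x|^2+|y|^2)+\tau_hT_h[x,y]+sK_h[\zeta]+O\Big(\sum_{h'<h}\tau_{h'}\Big)\|f\|_2^2,$$
where
$$K_h[\zeta]=\sum_{h'<h}\sum_i\big(\beta_{h'}J\zeta(p'_{h',i})/b'_{h',i}\big)^2 .$$
Neither $K_h$ nor the implied constant depends on $s$ or on $\tau_1,\dots,\tau_H$.

Choose $\tau_1\ll\tau_2\ll\dots\ll\tau_H$ so that, for each $h$, the error term is at most $\eta\tau_h\|f\|_2^2$. On the $\mu_h$-eigenspace, $(Q-s\beta_h^2I)/\tau_h$ is then within $2\eta$ of
$$M_h=T\oplus\frac s{\tau_h}(K_h-\beta_h^2I).$$
Finally, take $s$ so large that all weights are positive and that, for each $h$, every eigenvalue of the second block is either $0$ or has modulus at least $n+1$. Each eigenvalue of $T$ is then simple for $M_h$ and lies at distance at least $1$ from the rest of the spectrum of $M_h$.

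Let $f=(x,y,\zeta)$ be a unit eigenvector of $Q$ on this eigenspace. Then $\|(M_h-\theta)f\|\le2\eta$ for some real $\theta$. If $\theta$ is within $1/2$ of an eigenvalue of $T$, the component of $f$ orthogonal to the corresponding eigenvector has norm at most $4\eta$. Otherwise $|(x,y)|\le4\eta$. In both cases,
$$x\text{ is within }8\eta\text{ of }0\text{ or of some }\pm v_j/\sqrt2.\tag{9}$$

*Step 4: conclusion.* Apply Lemma 4 with these weights. Consider a limit $u$ of normalized eigenfunctions of $U_t$ with eigenvalues at most $\Lambda$. If its eigenvalue is not one of the $\mu_h$, then $\nabla u(0)=0$. Otherwise $u|_B=u_{h,x}$ with $x$ as in (9). So, if $\eta$ was chosen small enough, $u$ satisfies (I) or (II).

By interior estimates, $L^2$ convergence of these eigenfunctions implies convergence of their gradients at $0$. Since (I) and (II) are strict inequalities, for small $t$ every normalized eigenfunction of $U_t$ with eigenvalue at most $\Lambda$ satisfies one of them.

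Fix such a $t$ and exhaust $U_t$ by smooth connected domains. When $d=2$, use images of concentric discs under a Riemann map, so that the domains are simply connected. By Rellich's theorem, normalized eigenfunctions of the exhausting domains with eigenvalues at most $\Lambda$ subconverge in $L^2$ to such eigenfunctions of $U_t$. The same argument then shows that a sufficiently late member of the exhaustion has all the stated properties. ∎

## 6. Proofs of Theorems B and C

We use the domains of Proposition 5 with $z=0$ and $\Lambda=\max(4\kappa,\mu_1)$, dilated to have volume one. The estimates are made before dilation. There, $\kappa$-admissibility implies
$$\frac1{2\kappa}\le r\le1,\qquad\lambda_l\le\Lambda,\qquad\gamma_r(\varphi_l)\le\kappa|\Omega|^{1/2}.$$

Suppose that $\Phi=(a_l\varphi_l)$ has at most $m$ components and distortion at most $D$ on $B_r$. Multiplying it by a constant, we may assume
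$$|x-y|\le|\Phi(x)-\Phi(y)|\le D|x-y| .$$

We first bound the weights. Take $\chi\in C_c^\infty(B_r)$ with $\chi\ge0$, $\int\chi=1$ and $\|\nabla\chi\|_1\le C_d/r$. Then
$$\lambda_l\Big|\int\chi\,a_l\varphi_l\Big|=\Big|\int\nabla\chi\cdot\nabla(a_l\varphi_l)\Big|\le C_dD/r .$$
Hence $|a_l\varphi_l|\le C_dD/(r\lambda_l)+2Dr$ on $B_r$. The Faber–Krahn inequality gives $\lambda_l\ge c_d|\Omega|^{-2/d}$. Using the bounds on $\gamma_r(\varphi_l)$ and $|\Omega|$, we get $|a_l|\le C(d,\kappa,n,D)$. This bound does not depend on $\delta$.

The Jacobian matrix of $\Phi$ at $0$ has rows $a_l\nabla\varphi_l(0)$ and singular values in $[1,D]$. Replace a row by $0$ if $\varphi_l$ satisfies (I), and otherwise by $a_l\alpha_hx$, with $h$ and $x$ from (II). We obtain a matrix $P$ whose rows are multiples of frame vectors and which satisfies
$$(1-C'\delta)|\xi|\le|P\xi|\le(D+C'\delta)|\xi|,\qquad C'=C'(d,m,\kappa,n,D).\tag{10}$$

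**Proof of Theorem B.** We may assume $D\ge1$. Choose $D<D'<D_{d,m}$ and a Parseval frame for which (2), with constant $D'$, is impossible with at most $m$ nonzero weights. Take $\delta<1/C'$ so small that $(D+C'\delta)/(1-C'\delta)\le D'$.

If a map $\Phi$ as above existed, then by (10) the matrix $(1-C'\delta)^{-2}P^TP$ would satisfy (2) with constant $D'$ and at most $m$ nonzero weights. This is a contradiction. ∎

**Proof of Theorem C.** For an integer $N\ge1$, use the Parseval frame consisting of $e_1$ and of $N$ copies of $e_i/\sqrt N$ for each $i=2,\dots,d$. Then $|\Omega|\asymp N$, so that $\rho^{-d}\asymp N$ after dilation.

Take $m=d$ and $D=\kappa$, and choose $\delta\le N^{-1/2}$ sufficiently small in terms of $d,\kappa,N$. By (10), $P$ is invertible. Its rows are multiples of coordinate vectors, so each coordinate direction occurs exactly once.

After relabelling, $\varphi_1$ satisfies (II) with $x=\pm e_1/\sqrt2$, and $\varphi_2$ satisfies (II) with $x=\pm e_2/\sqrt{2N}$. Therefore
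$$\min\{\|\varphi_1\|_{L^2(B_r)},|\nabla\varphi_1(0)|\}\ge c,\qquad\max\{\|\varphi_2\|_{L^2(B_r)},|\nabla\varphi_2(0)|\}\le CN^{-1/2},$$
where $c$ and $C$ depend only on $d$ and $\kappa$. This gives $\gamma_2/\gamma_1\ge c'\sqrt N$.

The Jacobian matrix at $0$ is square, so its rows have lengths in $[1,\kappa]$. Hence also $|a_2/a_1|\ge c'\sqrt N$. Both ratios are unchanged by dilation. Letting $N\to\infty$ gives the required sequence. ∎

## 7. Proof of Theorem D

Let $b=c_0\omega$, with $c_0>0$ so small that $b\le1/2$. In polar coordinates put
$$g=dr^2+S(r)^2\,d\theta^2,\qquad S(r)=r(1-b(r)).$$
In Cartesian coordinates, $g=I-(2b-b^2)(I-xx^T/|x|^2)$. For $0<|y|\le|x|$, concavity of $b$ gives
$$\|g(x)-g(y)\|\le2b(|x-y|)+Cb(|y|)\min\{1,|x-y|/|y|\}\le Cb(|x-y|).$$
So (1) holds for small $c_0$. Concavity also gives $0\le rb'\le b$ almost everywhere, and $b(r)\ge b(1)r$ for $r\le1$.

Every eigenfunction is a finite sum of continuous eigenfunctions $f(r)Y(\theta)$, with $Y$ a spherical harmonic. If $Y$ is nonconstant, then $f(0+)=0$ and
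$$f''+(d-1)\frac{S'}Sf'-\Big(\frac\nu{S^2}-\lambda\Big)f=0\qquad\text{for some }\nu\ge d-1 .$$

Let $F(r)=r\exp\big(-\frac14\int_r^1b(t)\,dt/t\big)$, so that $rF'/F=1+b/4$. Using $S'/S\le1/r$ and $rb'\le b$, we find for small $r$
$$\frac{r^2}F\Big(F''+(d-1)\frac{S'}SF'\Big)\le d-1+\frac{d+2}4\,b\le(d-1)(1+b)\le r^2\Big(\frac\nu{S^2}-\lambda\Big).$$
The last inequality uses $(1-b)^{-2}\ge1+2b$ and $\lambda r^2\le b(r)$.

Thus $F$ is a positive supersolution near $0$, and $F(0+)=0$. The maximum principle gives $|f|\le CF$ near $0$. Since $\omega$ is not Dini, $F(r)=o(r)$.

Radial terms take the same value at $x$ and $-x$. So every eigenfunction satisfies $\varphi(x)-\varphi(-x)=o(|x|)$. On the other hand, $g\ge I/4$ gives $d_g(x,-x)\ge|x|$. No map formed from finitely many eigenfunctions can therefore be bi-Lipschitz near $0$. ∎
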